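# A short proof that the null part of a multiple correlation sequence is null along polynomials, primes and Hardy sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial multiple correlation sequence is the sum of a nilsequence and a null sequence $\epsilon$. Le proved that $\epsilon$ remains null along polynomials, along polynomials of primes and, for linear correlations, along Hardy sequences. We give a short proof by working with the nonnegative sequence $|\epsilon|^2$. Dominated convergence replaces the structure theory of integrals of nilsequences. The passage to primes is elementary, and the only fact it needs about their distribution is Chebyshev's lower bound.

## 1. Introduction

A *system* is a probability space $(X,\mu)$ with an invertible measure preserving map $T$. We write $Tf=f\circ T$. A *correlation* is a sequence

$$a(n)=\int_X\prod_{j=1}^k T^{P_j(n)}f_j\,d\mu\qquad(n\in\mathbb Z),$$

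where the $f_j$ are bounded measurable functions and the *exponents* $P_j$ are polynomials with $P_j(\mathbb Z)\subseteq\mathbb Z$. It is *linear* if $P_j(n)=c_jn$ for all $j$. We may take $X$ to be compact metric, by pushing $\mu$ forward under $x\mapsto(f_j(T^nx))_{j,n}$. We use two evident facts throughout.

* Adding the same integer-valued polynomial to all the exponents does not change $a$.
* If $a$ and $a'$ are correlations, so is $a\overline{a'}$. Use the product system, the functions $f_j\otimes1$ and $1\otimes\overline{f'_j}$, and both lists of exponents.

A *nilsystem* is a translation by an element $\tau\in G$ on $G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is discrete and cocompact. A *basic nilsequence* has the form $F(\tau^nx)$, with $F\in C(G/\Gamma)$ and $x\in G/\Gamma$. A *nilsequence* is a uniform limit of basic ones. We need no bound on the step.

Write $\mathbb M_n u(n)=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nu(n)$ when the limit exists. A bounded sequence $u$ is *null along* $(r_n)$ if $\mathbb M_n|u(r_n)|=0$, or equivalently $\mathbb M_n|u(r_n)|^2=0$. It is *null* if this holds for $r_n=n$.

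Call a function $H$ *admissible* if it lies in a Hardy field, has polynomial growth, and satisfies $|H(t)-\alpha P(t)|/\log t\to\infty$ for all $\alpha\in\mathbb R$ and $P\in\mathbb Z[t]$.

By Bergelson–Host–Kra [2] and Leibman [15, 16], every correlation is uniquely the sum of a nilsequence and a null sequence, its *null component*. We prove the main theorem of Le [11] in full.

**Theorem.** *Let $a=\psi+\epsilon$, where $a$ is a correlation, $\psi$ is a nilsequence and $\epsilon$ is null. Let $Q\in\mathbb Z[t]$ be nonconstant. Then:*

1. *$\epsilon$ is null along $(Q(n))$.*
2. *$\epsilon$ is null along $(Q(p_n))$, where $p_n$ is the $n$th prime.*
3. *If $a$ is linear, $\epsilon$ is null along $(\lfloor H(n)\rfloor)$ for every admissible $H$.*

For linear $a$, this covers $(\lfloor n^c\rfloor)$ for every $c>0$: use part 1 if $c$ is an integer, and part 3 otherwise.

### Previous proofs

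Le's is the only proof of the whole theorem that I know. Beyond the background in Section 2, it has two main components.

* The first refines Leibman's analysis of integrals of nilsequences [16]. It decomposes measures along subnilmanifolds, takes normal closures, and uses equidistribution in relative products.
* The second establishes characteristic factors and equidistribution along $Q(p_n)$. It rests on the Green–Tao theorem on the Möbius function and nilsequences and, through [7], on the Green–Tao–Ziegler inverse theorem for the Gowers norms.

For linear correlations along primes, Tao and Teräväinen [18] gave a lighter argument. It uses the $W$-trick, the Green–Tao pseudorandom majorant, the dense model theorem, and the approximation of nilsequences by sequences of bounded dual Gowers norm. Le, Moreira and Richter [12] use the same transference method for commuting transformations.

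### What is new

The proof below uses none of these tools, and no lemma from [11]. It rests on three observations.

* The mean along $Q(n)$ is a limit of means with bounded periodic weights. This identity is linear, so it passes through integrals. Applying it to $|\epsilon|^2$ means that we never have to find the nil component of an integral.
* The sequence $\psi$ is a pointwise limit of shifts of $a$. Hence $|\epsilon|^2$ inherits the Gowers norm inequality satisfied by correlations.
* Since $|\epsilon|^2\ge0$, we can replace the primes by Selberg's sieve weight. This weight is a bounded function plus a function of small Gowers norm, because one Euler product converges.

Several ingredients are classical. Squaring in the product system is from [2], and the pattern of Section 3 is that of Wiener's lemma. Lemma 3 is a form of [7, Lemma 3.5], proved by Bergelson's PET induction [1]. Its importance for correlation sequences was shown in [6]. The use of a sieve majorant in this problem is due to [18]. For Fourier expansions of Selberg's weight see [8], and for related Gowers norm computations see [19]. We prove what we need of these ingredients.

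## 2. Quoted results

We use the following standard facts. All of them are also background to Le's proof.

**(N) Nilsequences** [2, 13]. Basic nilsequences form an algebra containing the periodic sequences. It is closed under conjugation and under substitutions $n\mapsto P(n)$ by integer-valued polynomials. Every nilsequence $\theta$ has a mean. It is also *uniformly recurrent*: for every $i\geq1$, the set of $t\in\mathbb N$ with $\max_{|n|\le i}|\theta(n+t)-\theta(n)|<1/i$ has bounded gaps.

**(A) The nilfactor** ([9]; see also [2, §4]). The nilfactor $\mathcal Z$ of an ergodic system is the join of the increasing sequence of Host–Kra factors. Each of these is an inverse limit of nilsystems. If $f$ is bounded and $\mathbb E(f|\mathcal Z)=0$, then $f\otimes\bar f$ has the same property in almost every ergodic component of $\mu\times\mu$.

**(B) The nilfactor is characteristic.** Let $f_1,\dots,f_k$ be bounded functions on an ergodic system, with $\mathbb E(f_j|\mathcal Z)=0$ for some $j$. Then the following hold in $L^2$.

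* $\mathbb M_n\prod_jT^{P_j(n)}f_j=0$, if the integer-valued polynomials $P_j$ and their pairwise differences are nonconstant [10, 14].
* $\mathbb M_n\prod_jT^{j\lfloor H(n)\rfloor}f_j=0$, if $H$ is admissible [5, Theorem 2.4].

**(C) Equidistribution of a single orbit.** Let $\theta(n)=F(\tau^nx)$ be a basic nilsequence.

* There is $d\ge1$ such that, for each $t\in\mathbb Z$, the mean $\mathbb M_n\theta(t+dP(n))$ exists and is the same for all nonconstant $P$ with integer coefficients. One chooses $d$ so that the closures of the orbits $(\tau^{t+dn}x)_n$ are connected; see [13] and [3, Propositions 2.1 and 2.7].
* $\mathbb M_n\theta(\lfloor H(n)\rfloor)=\mathbb M_n\theta(n)$, if $H$ is admissible [4, Theorem 1.2].

## 3. Polynomials and Hardy sequences

We prove parts 1 and 3 together. For part 1, put

$$r_n=Q(n),\qquad \rho_\ell(n)=\#\{1\le m\le \ell!:\ Q(m)\equiv n \pmod{\ell!}\}.$$

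For part 3, put $r_n=\lfloor H(n)\rfloor$ and $\rho_\ell=1$. In both cases $\rho_\ell$ is nonnegative and periodic, with mean $1$.

Call a bounded sequence $u:\mathbb Z\to\mathbb C$ *good* if all the following limits exist and

$$\mathbb M_n\,u(r_n)=\lim_{\ell\to\infty}\mathbb M_n\,\rho_\ell(n)u(n).\tag{1}$$

A sequence that is both null and null along $(r_n)$ is good, since both sides vanish.

**Lemma 1.** *Good sequences form a vector space that contains all nilsequences and is closed under uniform limits. It is also closed under integrals $u(n)=\int u_y(n)\,d\lambda(y)$ of uniformly bounded measurable families against probability measures.*

*Proof.* Linearity is clear. Every mean in (1) is bounded by $\|u\|_\infty$, independently of $\ell$. This gives closure under uniform limits. For integrals, apply dominated convergence first to each mean and then to the limit in $\ell$.

It remains to show that a basic nilsequence $\theta$ is good. In the Hardy case this is (C). In the polynomial case, take $d$ from (C) and let $W=\ell!$ with $\ell\ge d$. Both $Q(m+Wn)$ and $Q(m)+Wn$ have the form $Q(m)+dP(n)$, where $P$ is nonconstant with integer coefficients. Hence

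$$\mathbb M_n\theta(Q(n))=\frac1W\sum_{m=1}^W\mathbb M_n\theta(Q(m+Wn))=\frac1W\sum_{m=1}^W\mathbb M_n\theta(Q(m)+Wn)=\mathbb M_n\rho_\ell(n)\theta(n).$$

The last mean exists for every $\ell$, by (N). ∎

**Lemma 2.** *Let $a$ be a correlation, linear in the Hardy case, and let $\theta$ be a nilsequence. Then $a\theta$ is good.*

*Proof.* By Lemma 1 and the ergodic decomposition, we may assume that $\theta$ is basic and the system is ergodic. Merge factors whose exponents differ by a constant, and add $Cn$ to all exponents, for a large integer $C$. The exponents and their differences are now nonconstant. In the linear case we may insert factors equal to $1$ and assume $P_j(n)=jn$.

Suppose first that $\mathbb E(f_j|\mathcal Z)=0$ for some $j$. We have

$$|a(n)|^2=\int\prod_j(T\times T)^{P_j(n)}(f_j\otimes\bar f_j)\,d(\mu\times\mu).$$

By (A), we can apply (B) in almost every ergodic component of $\mu\times\mu$, both with the exponents $P_j(n)$ and with the exponents $P_j(r_n)$. Dominated convergence shows that $a$ is null, and null along $(r_n)$. So $a\theta$ is good.

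By multilinearity, we may therefore replace each $f_j$ by $\mathbb E(f_j|\mathcal Z)$. Approximating the $f_j$ in $L^1$ by uniformly bounded functions approximates $a$ uniformly in $n$. So by (A) and Lemma 1, we may assume that $X$ is a nilsystem and the $f_j$ are continuous. Then

$$a(n)\theta(n)=\int_X\theta(n)\prod_jf_j(T^{P_j(n)}x)\,d\mu(x).$$

For each $x$ the integrand is a basic nilsequence, by (N). Lemma 1 finishes the proof. ∎

**Proof of parts 1 and 3.** By Lemma 2, the sequence

$$|\epsilon|^2=a\bar a-a\bar\psi-\bar a\psi+\psi\bar\psi$$

is good. Since $\epsilon$ is null and each $\rho_\ell$ is bounded, the right side of (1) vanishes for $u=|\epsilon|^2$. Therefore $\mathbb M_n|\epsilon(r_n)|^2=0$. ∎

## 4. Primes

Given $N$, let $\mathbf E$ denote the average over the $2N$ integers in $I=(-N,N]$. For $s\ge1$ and $g:\mathbb Z\to\mathbb R$ supported in $[1,N]$, put

$$U_s(g)=\mathbf E_{n,h_1,\dots,h_s}\prod_{\omega\in\{0,1\}^s}g(n+\omega\cdot h).$$

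This is the $2^s$th power of a Gowers norm. With $g_h(n)=g(n)g(n+h)$, the definition gives

$$U_1(g)=(\mathbf E_ng(n))^2,\qquad U_{s+1}(g)=\mathbf E_hU_s(g_h).\tag{2}$$

In particular $U_s(g)\ge0$. Say that a sequence $u$ has *order $s$* if

$$|\mathbf E_n\,g(n)u(n)|\le U_s(g)^{1/2^s}\quad\text{for all $N$ and all such $g$.}\tag{3}$$

The sequences of order $s$ form a convex set that is closed under change of sign. It is also closed under *pointwise* limits, because each instance of (3) involves only finitely many values of $u$.

**Lemma 3.** *For all $k$ and $d$ there is $s$ such that every correlation with at most $k$ factors, exponents of degree at most $d$, and $|f_j|\le1$ has order $s$.*

*Proof.* We use two operations on the list of exponents of such a correlation $u$.

* *Translation* subtracts one member of the list from all members. This does not change $u$.
* *Differencing with parameter $h$* deletes the constant members, and replaces each other member $P(n)$ by the pair $P(n),P(n+h)$.

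Let $F_n$ be the product of those factors $T^{P_j(n)}f_j$ whose exponent is nonconstant. Then $u_h(n)=\int F_n\overline{F_{n+h}}\,d\mu$ is a correlation with the differenced list of exponents, and its functions are bounded by $1$. The omitted factors do not depend on $n$, so Cauchy–Schwarz gives

$$|\mathbf E_ng(n)u(n)|^2\le\|\mathbf E_ng(n)F_n\|_{L^2}^2=\mathbf E_h\mathbf E_n\,g_h(n)u_h(n).$$

By (2) and Hölder's inequality, if every $u_h$ has order $s$, then $u$ has order $s+1$. The empty list gives $u=1$, which has order $1$ and hence every order. So it suffices to empty the list with a number of differencings bounded in terms of $k$ and $d$, whatever parameters $h$ occur. This is the case $i=d$ of the following claim.

*Claim. Start with at most $k$ polynomials, and let $i\ge0$. Using translations and a number of differencings bounded in terms of $i$ and $k$, we can reach a list in which every member has degree greater than $i$ and has the same leading term as some initial member.*

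For $i=0$, difference once. For $i\ge1$, let $\mathcal C$ be the set of coefficients of $n^i$, possibly including $0$, of the members of degree at most $i$. If $\mathcal C$ is nonempty, translate by one such member, with coefficient $c$ say, and then apply the claim for $i-1$.

This round creates no new leading term of degree greater than $i$, and it replaces $\mathcal C$ by a subset of $(\mathcal C-c)\setminus\{0\}$. So $\mathcal C$ is empty after at most $k$ rounds. A differencing at most doubles the length of the list, so the total number of differencings is bounded in terms of $i$ and $k$. ∎

**Lemma 4.** *A nonnegative null sequence $b$ of some order $s$ is null along the primes.*

*Proof.* In this proof all moduli $m,q,q_1,q_2,q_\omega$ are squarefree positive integers, and $\varphi$ is Euler's function. For primes $p$, and then for squarefree $q$, put

$$e_p(n)=\begin{cases}-1,&p\mid n,\\ 1/(p-1),&p\nmid n,\end{cases}\qquad e_q=\prod_{p\mid q}e_p,\qquad \kappa(q)=\prod_{p\mid q}3\le q^2.$$

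Then $|e_p|\le1$, the mean of $e_p$ is $0$, and the mean of $|e_p|$ is $2/p$.

*Step 1: the weight.* Let $R=N^{1/2^{s+4}}$. Selberg's weight is

$$\nu=\frac1V\Big(\sum_{q\le R}e_q\Big)^2,\qquad V=\sum_{q\le R}\frac1{\varphi(q)}.$$

Clearly $\nu\ge0$, and $\nu(p)=V$ for every prime $p>R$. Also $V\ge\sum_{n\le R}1/n\ge\log R$, because $1/\varphi(q)$ is the sum of $1/n$ over all $n$ with the same prime factors as $q$.

The identity $e_p^2=\frac1{p-1}-\frac{p-2}{p-1}e_p$ gives

$$e_{q_1}e_{q_2}=\sum_{m\mid\gcd(q_1,q_2)}\frac{c(q_1,q_2,m)}{\varphi(m)}\,e_{\operatorname{lcm}(q_1,q_2)/m},\qquad |c(q_1,q_2,m)|\le1.$$

For given $m$ and $q$, at most $\kappa(q)$ pairs $(q_1,q_2)$ contribute to $e_q$, since each prime factor of $q$ divides $q_1$ only, $q_2$ only, or both. Summing $1/\varphi(m)$ over $m\le R$ cancels the factor $1/V$. Thus

$$\nu=\sum_{q\le R^2}w_qe_q,\qquad |w_q|\le\kappa(q).$$

Fix $D\ge1$, and let

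$$g=1_{[1,N]}\sum_{D<q\le R^2}w_qe_q.$$

The terms with $q\le D$ contribute at most $D^3$, so $\nu\le D^3+g$ on $[1,N]$.

*Step 2: an Euler product.* For a tuple $\mathbf q=(q_\omega)_{\omega\in\{0,1\}^s}$, put

$$\Phi_{\mathbf q}(n,h)=\prod_\omega e_{q_\omega}(n+\omega\cdot h),\qquad \kappa(\mathbf q)=\prod_\omega\kappa(q_\omega).$$

The function $\Phi_{\mathbf q}$ has period $L=\prod_\omega q_\omega$ in each variable. By the Chinese remainder theorem, its mean over a period is

$$\sigma(\mathbf q)=\prod_p\sigma_p(\{\omega:p\mid q_\omega\}),$$

where $\sigma_p(S)$ is the mean of $\prod_{\omega\in S}e_p(n+\omega\cdot h)$ over $(n,h)\in\mathbb F_p^{s+1}$.

We have $\sigma_p(\emptyset)=1$, and $\sigma_p(S)=0$ if $|S|=1$. Any two of the forms $n+\omega\cdot h$ are linearly independent modulo $p$. So if $|S|\ge2$, bounding all but two factors by $1$ gives $|\sigma_p(S)|\le4/p^2$. Therefore

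$$\sum_{\mathbf q}\kappa(\mathbf q)|\sigma(\mathbf q)|=\prod_p\sum_{S\subseteq\{0,1\}^s}3^{|S|}|\sigma_p(S)|=\prod_p\big(1+O_s(p^{-2})\big)<\infty.$$

Let $\eta(D)$ be the part of this series in which every $q_\omega$ exceeds $D$. It does not depend on $N$, and $\eta(D)\to0$ as $D\to\infty$.

*Step 3: $U_s(g)$ is small.* Let $K\subseteq I^{s+1}$ be the set of integer points $(n,h)$ with $n+\omega\cdot h\in[1,N]$ for all $\omega$. Tile $\mathbb Z^{s+1}$ by cubes of side $L$. On each cube, $\Phi_{\mathbf q}$ has mean $\sigma(\mathbf q)$.

If a point of $K$ lies in a cube not contained in $K$, then some $n+\omega\cdot h$ is within $(s+1)L$ of $1$ or $N$. There are $O_s(LN^s)$ such points. Hence

$$\frac1{(2N)^{s+1}}\Big|\sum_{(n,h)\in K}\Phi_{\mathbf q}(n,h)\Big|\le|\sigma(\mathbf q)|+O_s(L/N).$$

Expand $U_s(g)$, and use $\sum_{q\le R^2}q\kappa(q)\le R^8$ and the choice of $R$. This gives

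$$U_s(g)\le\eta(D)+O_s\Big(\frac1N\Big(\sum_{q\le R^2}q\kappa(q)\Big)^{2^s}\Big)=\eta(D)+O_s(N^{-1/2}).$$

*Step 4: conclusion.* Since $b\ge0$, Step 1 and (3) give

$$\frac{\log R}{2N}\sum_{R<p\le N}b(p)\le\frac1{2N}\sum_{n=1}^N\nu(n)b(n)\le\frac{D^3}{2N}\sum_{n=1}^Nb(n)+U_s(g)^{1/2^s}.$$

Let $N\to\infty$ and then $D\to\infty$. Since $b$ is null, Step 3 shows that the left side tends to $0$. The primes up to $R$ are negligible, so $\sum_{p\le N}b(p)=o(N/\log N)$. Chebyshev's bound $\pi(N)\gg N/\log N$ completes the proof. ∎

**Proof of part 2.** By scaling, assume $|f_j|\le1$. Fix $i\ge1$. By (N), the set of $t\in\mathbb N$ with

$$\max_{|n|\le i}|\psi(n+t)-\psi(n)|<1/i$$

has bounded gaps. Since $\epsilon$ is null, the set of $t\in\mathbb N$ with $\max_{|n|\le i}|\epsilon(n+t)|<1/i$ has density $1$. Choose $t_i$ in both sets. Then $a(n+t_i)\to\psi(n)$ for every $n\in\mathbb Z$, and so

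$$b(n):=\tfrac14|\epsilon(Q(n))|^2=\lim_{i\to\infty}\tfrac14\big|a(Q(n))-a(Q(n)+t_i)\big|^2.$$

Expanding the square writes each sequence on the right as an average of four correlations, up to sign. Each has $2k$ factors bounded by $1$, and its exponents have degree bounded independently of $i$. By Lemma 3 they all have one common order $s$. Hence the pointwise limit $b$ has order $s$.

By part 1, $b$ is null. Lemma 4 now gives $\mathbb M_n|\epsilon(Q(p_n))|^2=0$. ∎

**Remark.** For $Q(n)=n$, this section does not need part 1. It then uses none of (A), (B) and (C), and it uses only the uniform recurrence of $\psi$. It also applies word for word to commuting transformations, with exponents taking values in $\mathbb Z^r$. So the null component in Leng's decomposition for commuting transformations [17] is also null along the primes.
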